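\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=red, linkcolor=blue, urlcolor=red}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\sm}{\mathrm{sm}}

\DeclareMathOperator{\tci}{tci}
\DeclareMathOperator{\coker}{coker}

\title[Total Cartier indices for rational singularities]{A short proof of the boundedness of total Cartier indices for rational singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

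\begin{document}

\begin{abstract}
We give a short proof of the theorem of Liu, Hu, and Qin that varieties with rational singularities in a bounded family have bounded total Cartier index. We show that the Cartier index of a divisor on such a variety is the order of a class in a group determined by the topology of the variety and its smooth locus. Only finitely many such groups occur in a family. The argument is the same in all dimensions and does not need projectivity.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Throughout, $k$ denotes an algebraically closed field of characteristic $0$.

On a variety of klt type, a single positive integer multiplies all $\bbQ$-Cartier Weil divisors into Cartier divisors, as shown by Greb--Kebekus--Peternell \cite[Theorem~1.10]{GKP16}. The following invariant measures this property on any normal scheme.

\begin{defn}[Total Cartier index]\label{def:tci}
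Let $Y$ be a normal scheme of finite type over $k$. The \emph{Cartier index} of a $\bbQ$-Cartier Weil divisor on $Y$ is its order in the group of Weil divisors modulo Cartier divisors. The \emph{total Cartier index} $\tci(Y)$ is the least common multiple of all these orders, or $+\infty$ if they are unbounded.
\end{defn}

Han and Jiang used the minimal model program to bound $\tci$ on any bounded family of projective varieties of klt type \cite[Theorem~1.2]{HJ26}. Some restriction on the singularities is necessary, since a cone over an elliptic curve has $\tci=+\infty$. They raised the following question.

\begin{ques}[{\cite[Problem~4.5]{HJ26}}]\label{ques:HJ}
Does such a bound still exist if the varieties are only assumed to have rational singularities?
\end{ques}

Liu, Hu, and Qin showed that it does \cite[Theorem~1.3]{LHQ26}. The purpose of this paper is to give a simpler proof of their theorem, in the following form.

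\begin{thm}\label{thm:main}
For every morphism $\pi\colon X\to B$ of finite type $k$-schemes, there is an integer $I\geq 1$ such that $\tci(X_b)$ divides $I$ whenever $b\in B$ is a closed point and $X_b$ is normal with rational singularities.
\end{thm}

The theorem of \cite{LHQ26} is the case where $\pi$ is projective and $X_b$ is of pure dimension.

\subsection*{Strategy of the proof}

For a normal complex variety $Y$ with smooth locus $Y_{\sm}$, set
\[
Q(Y)\coloneqq\coker\bigl(H^2(Y,\bbZ)\longrightarrow H^2(Y_{\sm},\bbZ)\bigr).
\]
A Weil divisor $D$ on $Y$ is Cartier on $Y_{\sm}$, so it has a first Chern class there. Let $\gamma(D)\in Q(Y)$ be the image of this class. The map $\gamma$ is additive, and we prove the following criterion.

\begin{thm}[Topological Cartier criterion]\label{thm:criterion}
Let $Y$ be a normal complex variety with rational singularities. A Weil divisor $D$ on $Y$ is Cartier if and only if $\gamma(D)=0$.
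\end{thm}

Thus every Cartier index on $Y$ is the order of a torsion element of $Q(Y)$. This group is finitely generated and depends only on the homeomorphism type of the pair $(Y,Y_{\sm})$. By Hardt's triviality theorem, a family contains only finitely many such types. This proves Theorem~\ref{thm:main} over $\bbC$. Over an arbitrary $k$, a sequence of divisors with unbounded indices would be defined over a countable field, and such a field embeds in $\bbC$.

The proof in \cite{LHQ26} uses instead $H^2$ of the link of a point. That group only controls divisors which are already Cartier on the punctured neighborhood. For example, let $Y=\bbA^1\times(\bbA^2/\mu_m)$, with $\mu_m$ acting by scalars. Then $\tci(Y)=m$, but the link at the origin is the double suspension of $S^3/\mu_m$ and has $H^2=0$. Accordingly, \cite{LHQ26} argues by induction on the dimension of local rings, and turns nonclosed points into closed ones by Noether normalization and flat base change. It then treats dimension $2$ by Brieskorn's theorem on class groups, and dimension at least $3$ by depth and local Picard groups.

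The group $Q(Y)$ detects the failure to be Cartier at all points at once; in the example it is $\bbZ/m\bbZ$. Hence none of these steps is needed. They are replaced by the proof of Theorem~\ref{thm:criterion}, which uses two standard exact sequences on a resolution of $Y$, together with GAGA.

\begin{rem}
If $f\colon Z\to Y$ is a resolution, the only part of rationality that we use is $R^1f_*\sO_Z=0$. So Theorems~\ref{thm:main} and~\ref{thm:criterion} hold, with the same proofs, for normal schemes satisfying this weaker condition.
\end{rem}

\subsection*{Organization}

Section~\ref{sec:prelim} fixes conventions and treats change of the ground field. Section~\ref{sec:top} proves the finiteness of the groups $Q(X_b)$ in a family, and then Theorem~\ref{thm:criterion}. Section~\ref{sec:main} deduces Theorem~\ref{thm:main}.

\begin{rem}
The idea of attacking Question~\ref{ques:HJ} through first Chern classes and semialgebraic triviality, after reducing to $\bbC$, is from \cite{LHQ26}.

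Theorem~\ref{thm:criterion} is a variant of known results, and its ingredients are classical. Its local analytic counterpart goes back to Mumford \cite{Mum61} and Brieskorn \cite{Bri68} for surfaces, and to Flenner \cite[Satz~6.1]{Fle81} in higher dimension; see also \cite[Lemma~7.1]{BFMS22}. With rational coefficients, Weil divisors modulo Cartier divisors on a projective variety are described cohomologically by Namikawa--Steenbrink \cite{NS95}, Park--Popa \cite[Theorem~A]{PP25}, and Jung--Saito \cite[Theorem~1]{JS26}. An integral description on a resolution is given in \cite[Remark~2.9]{JS26}. The use of the exponential sequence to descend line bundles from a resolution follows \cite[Lemma~1.1]{Kaw88}, \cite[\S 12.1]{KM92}, and \cite[Theorem~5.11]{BdFFU15}. In \cite[\S 4]{CLZ25} it is combined with the finiteness of the topological types of the fibers of a morphism.

Our contribution is to observe that the integral, global criterion involves only the pair $(Y,Y_{\sm})$, and therefore gives Theorem~\ref{thm:main} directly. No result mentioned in this remark is used in the proofs.
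\end{rem}

\section{Preliminaries and change of field}\label{sec:prelim}

A \emph{variety} is a reduced quasi-projective scheme over the ground field. A normal variety is the disjoint union of its irreducible components, and divisors and resolutions are taken componentwise. For a normal variety $Y$, the inclusion $j\colon Y_{\sm}\to Y$ has complement of codimension at least $2$. Hence $F=j_*j^*F$ if $F$ is an invertible sheaf or is the sheaf $\sO_Y(D)$ of a Weil divisor $D$. The divisor $D$ is Cartier exactly when $\sO_Y(D)$ is invertible.

A normal variety $Y$ has \emph{rational singularities} if $R^if_*\sO_Z=0$ for all $i>0$ for one, equivalently every, resolution $f\colon Z\to Y$ \cite[\S 5.1]{KM98}. This is a Zariski local condition. By \cite{Hir64}, we can choose $f$ to be an isomorphism over $Y_{\sm}$. Normality gives $f_*\sO_Z=\sO_Y$.

For a complex variety, cohomology with coefficients in $\bbZ$ refers to the classical topology, and we write $c_1(G)=c_1(\sO(G))$ for a Cartier divisor $G$. We use GAGA in the following form \cite[Expos\'e~XII, Th\'eor\`eme~4.2]{SGA1}: if $f$ is a proper morphism of complex varieties and $F$ is a coherent sheaf on its source, then
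\begin{equation}\label{eq:gaga}
(R^if_*F)^{\an}\cong R^if^{\an}_*F^{\an}\qquad\text{for all } i\geq 0.
\end{equation}

\begin{lem}[Extension of the ground field]\label{lem:field}
Let $K\subset K'$ be algebraically closed fields of characteristic $0$. Let $Y$ be an affine $K$-scheme of finite type, and let $Y'$ be its base change to $K'$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $Y$ is normal with rational singularities if and only if $Y'$ is.
\item If $Y$ is normal, then a Weil divisor $D$ on $Y$ is Cartier if and only if its base change $D'$ is Cartier on $Y'$.
\end{enumerate}
\end{lem}

\begin{proof}
The projection $p\colon Y'\to Y$ is faithfully flat. Since $K$ is algebraically closed, a finite type $K$-scheme is integral, normal, or smooth if and only if its base change is \cite[\S\S 4.6, 6.7]{EGA}. So we may assume that $Y$ and $Y'$ are normal. Prime divisors remain prime after base change, which defines $D'$. A resolution $f\colon Z\to Y$ base changes to a resolution $f'\colon Z'\to Y'$, and $Y'_{\sm}=p^{-1}(Y_{\sm})$. Flat base change for $f$ and for $j$ gives
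\[
p^*R^if_*\sO_Z\cong R^if'_*\sO_{Z'},\qquad p^*\sO_Y(D)\cong\sO_{Y'}(D').
\]
By faithful flatness, a coherent sheaf on $Y$ is zero, or invertible, if and only if its pullback is. Both assertions follow.
\end{proof}

\section{Topological input for Cartier indices}\label{sec:top}

In this section the ground field is $\bbC$. We first show that the groups $Q(Y)$ are bounded in families, and then that they compute Cartier indices.

\subsection{Finiteness of topological types}

We quote two standard results of real algebraic geometry.
\begin{enumerate}[label=(\alph*)]
\item\label{it:hardt} \emph{Hardt's theorem} (\cite{Har80}, \cite[Theorem~5.46]{BPR06}). Let $g\colon S\to T$ be a continuous semialgebraic map of semialgebraic sets, and let $S'\subset S$ be a semialgebraic subset. Then $T$ has a finite partition such that the homeomorphism type of the pair $(g^{-1}(t),\,S'\cap g^{-1}(t))$ is constant on each part.
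\item\label{it:triang} Every semialgebraic set has the homotopy type of a finite simplicial complex. This is a consequence of the triangulation theorem \cite[Theorem~5.43]{BPR06}: the set is homeomorphic to a union of open simplices of a finite complex, and this union deformation retracts onto a subcomplex of the barycentric subdivision.
\end{enumerate}

\begin{lem}[Finiteness in families]\label{lem:finite}
Let $\pi\colon X\to B$ be a morphism of affine $\bbC$-schemes of finite type. As $b$ runs over the closed points with $X_b$ normal, the groups $Q(X_b)$ are finitely generated and fall into finitely many isomorphism classes.
\end{lem}

\begin{proof}
By generic flatness, $B$ has a finite partition into reduced affine locally closed subschemes over which $\pi$ is flat. Passing to these does not change the fibers, so we may assume that $\pi$ is flat. The open set $W\subset X$ where $\pi$ is smooth then satisfies $W\cap X_b=(X_b)_{\sm}$ for every $b$.

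Apply \ref{it:hardt} to $X(\bbC)\to B(\bbC)$ and the subset $W(\bbC)$. The pairs $(X_b,(X_b)_{\sm})$ have finitely many homeomorphism types, so the groups $Q(X_b)$ have finitely many isomorphism classes. Each of them is a quotient of $H^2((X_b)_{\sm},\bbZ)$, which is finitely generated by \ref{it:triang}.
\end{proof}

\subsection{The topological Cartier criterion}

We recall a well-known consequence of Poincar\'e duality.

\begin{lem}[Gysin sequence]\label{lem:gysin}
Let $Z$ be a smooth irreducible complex variety, and let $U\subset Z$ be a nonempty Zariski open subset. Every class in $H^2(Z,\bbZ)$ that vanishes on $U$ equals $c_1(E)$ for some divisor $E$, with integer coefficients, supported on $Z\setminus U$.
\end{lem}

\begin{proof}
Let $n=\dim Z$. Borel--Moore homology with integer coefficients gives an exact sequence
\[
H^{\mathrm{BM}}_{2n-2}(Z\setminus U)\longrightarrow H^{\mathrm{BM}}_{2n-2}(Z)\longrightarrow H^{\mathrm{BM}}_{2n-2}(U).
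\]
The first group is generated by the fundamental classes of the $(n-1)$-dimensional irreducible components $E_i$ of $Z\setminus U$ \cite[Lemma~19.1.1]{Ful98}. Poincar\'e duality identifies the second map with the restriction $H^2(Z,\bbZ)\to H^2(U,\bbZ)$, and identifies the class of $E_i$ with $c_1(E_i)$ \cite[\S 19.1]{Ful98}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We may assume that $Y$ is irreducible. Put $U=Y_{\sm}$. If $D$ is Cartier, then $c_1(D)\in H^2(Y,\bbZ)$ restricts to $c_1(D|_U)$, so $\gamma(D)=0$.

Conversely, suppose that $c_1(D|_U)=\alpha|_U$ for some $\alpha\in H^2(Y,\bbZ)$. Take a resolution $f\colon Z\to Y$ that is an isomorphism over $U$, and identify $U$ with $f^{-1}(U)$. Let $\widetilde D$ be the strict transform of $D$. The class $c_1(\widetilde D)-f^*\alpha$ vanishes on $U$. By Lemma~\ref{lem:gysin}, it equals $c_1(E)$ for a divisor $E$ supported on $Z\setminus U$. The line bundle $L\coloneqq\sO_Z(\widetilde D-E)$ therefore satisfies
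\[
c_1(L)=f^*\alpha,\qquad L|_U=\sO_U(D|_U).
\]

We claim that $f_*L$ is invertible. Fix a closed point $y\in Y$, and let $V$ run over its open neighborhoods in the classical topology. The exponential sequences of the complex manifolds $f^{-1}(V)$ give an exact sequence
\[
\varinjlim_V H^1\bigl(f^{-1}(V),\sO_{Z^{\an}}\bigr)\longrightarrow
\varinjlim_V H^1\bigl(f^{-1}(V),\sO_{Z^{\an}}^{\times}\bigr)\xrightarrow{\ c_1\ }
\varinjlim_V H^2\bigl(f^{-1}(V),\bbZ\bigr).
\]
The first term is the stalk of $R^1f^{\an}_*\sO_{Z^{\an}}$ at $y$. It vanishes by \eqref{eq:gaga}, because $Y$ has rational singularities. Since $Y$ is locally contractible, $\alpha|_V=0$ for small $V$, so $c_1(L)=f^*\alpha$ is zero in the third term. Hence $L^{\an}$ is trivial on $f^{-1}(V)$ for some $V$. Applying \eqref{eq:gaga} with $i=0$, we get
\[
(f_*L)^{\an}|_V\cong(f_*\sO_Z)^{\an}|_V=\sO_{Y^{\an}}|_V.
\]
A coherent sheaf and its analytification have the same fiber at $y$, so $f_*L\otimes\bbC(y)$ is one-dimensional. By Nakayama's lemma, $(f_*L)_y$ is a nonzero cyclic module. It is also torsion-free, hence free of rank one. This proves the claim.

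The invertible sheaf $f_*L$ agrees with $\sO_Y(D)$ on $U$. Thus
\[
\sO_Y(D)=j_*j^*\sO_Y(D)=j_*j^*f_*L=f_*L
\]
is invertible, and $D$ is Cartier.
\end{proof}

\section{Complex families, field descent, and proof of the main theorem}\label{sec:main}

We now combine Lemma~\ref{lem:finite} with Theorem~\ref{thm:criterion}, and then remove the assumption $k=\bbC$.

\begin{thm}[Complex affine families]\label{thm:complex}
Theorem~\ref{thm:main} holds when $k=\bbC$ and both $X$ and $B$ are affine.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:finite}, some integer $I\geq 1$ annihilates the torsion subgroup of $Q(X_b)$ for all normal closed fibers $X_b$. Suppose that such a fiber has rational singularities, and let $D$ be a $\bbQ$-Cartier Weil divisor on it. A positive multiple of $D$ is Cartier, so $\gamma(D)$ is torsion. Hence $\gamma(ID)=I\gamma(D)=0$, and $ID$ is Cartier by Theorem~\ref{thm:criterion}.
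\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Cover $X$ by finitely many affine open sets $X_i$, each mapping into an affine open set $B_i\subset B$. Being normal, having rational singularities, and being Cartier are local conditions. So if an integer $I_i$ works for each $X_i\to B_i$, then $\prod_i I_i$ works for $\pi$. We may therefore assume that $X$ and $B$ are affine.

It suffices to bound the Cartier indices in question by some integer $M$, for then $I=M!$ works. Suppose that there is no such bound. For each $n\geq 1$, choose a closed point $b_n\in B$ with $X_{b_n}$ normal with rational singularities, and a $\bbQ$-Cartier Weil divisor $D_n$ on $X_{b_n}$ of Cartier index at least $n$.

Fix equations for $X$, $B$, $\pi$, all the points $b_n$, and all the prime components of all the $D_n$. They involve only countably many elements of $k$. These elements lie in a countable algebraically closed subfield $K\subset k$, over which all the data are then defined. Since $K$ is countable of characteristic $0$, there is an embedding $K\hookrightarrow\bbC$. Base change along it gives a morphism $X'\to B'$ of affine $\bbC$-schemes of finite type, closed points $b'_n\in B'$, and Weil divisors $D'_n$ on the fibers $X'_{b'_n}$.

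Apply Lemma~\ref{lem:field} to the two extensions $K\subset k$ and $K\hookrightarrow\bbC$. By part (1), each $X'_{b'_n}$ is normal with rational singularities. By part (2), for every $m\geq1$, the divisor $mD'_n$ is Cartier if and only if $mD_n$ is. Thus $D'_n$ is $\bbQ$-Cartier of index at least $n$ for every $n$, contradicting Theorem~\ref{thm:complex}.
\end{proof}

\end{document}
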